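\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\gol}{\mathfrak{l}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}[1]{\|#1\|_{C^\beta}}

\title[Sharp Effective Uniqueness of the Maximal Entropy Measure]{Sharp Effective Uniqueness of the Maximal Entropy Measure on $p$-adic and Real Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a$ act by translation on a finite volume quotient of a $p$-adic linear algebraic group. For exponentially mixing $a$, R\"uhr bounded the distance from an invariant measure to the Haar measure by the square root of its entropy deficit. We prove such a bound assuming only ergodicity, which is necessary, and in the exponentially mixing case we determine the exact order of the best constant as a function of the level of the test function. For exponentially mixing translations on finite volume quotients of products of real and $p$-adic groups, we show that the largest deviation of a H\"older function $f$ among measures of deficit at most $s$ is $(\sqrt2\,\sigma(f)+o(1))\sqrt s$, where $\sigma(f)^2$ is the asymptotic variance.
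\end{abstract}
\maketitle

\section{Statement of the Results}

Let $G$ be the group of $\bQ_p$-points of a $d$-dimensional algebraic subgroup of some $\SL_n$ over $\bQ_p$, let $\Gamma<G$ be a lattice, and let $m$ be the Haar probability measure on $X=\Gamma\backslash G$. We write the action as $gx=xg^{-1}$ and put $(f\circ g)(x)=f(gx)$. Fix any $a\in G$ with positive entropy $h=h_m(a)$. Throughout, functions are real valued, $\mu$ is an $a$-invariant Borel probability measure on $X$, and
\[
\Delta=\Delta(\mu)=h-h_\mu(a)\in[0,h]
\]
is its \emph{entropy deficit}. A function has \emph{level} $l$ if it is invariant under $K_l=\{g\in G: g\equiv e \bmod p^l\}$. Let $\kappa_l\in[0,\infty]$ be the least constant such that
\[
|\mu(f)-m(f)|\le\kappa_l\,\|f\|_2\,\Delta(\mu)^{1/2}\qquad\text{for all $\mu$ and all $f$ of level $l$},
\]
where $\|\cdot\|_2$ is the norm of $L^2(m)$. R\"uhr \cite[Theorem 1.1]{ruhr} proved that $\kappa_l\ll p^{(2\alpha+d/2)l}$ if $a$ is $\Ad$-diagonalizable over $\bQ_p$ and mixes functions of level $l$ exponentially fast with a prefactor $p^{\alpha l}$, $\alpha>0$. We remove both assumptions, as well as the term $2\alpha$. The true size of $\kappa_l$ is governed by the shortest return time
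\[
r_l=\min\{r\ge1: a^rx\in K_lx\text{ for some }x\in X\}.
\]

\begin{theo}\label{thm:padic}
If $a$ is ergodic with respect to $m$, there is $\kappa=\kappa(X,a)$ such that
\[
|\mu(f)-m(f)|\le\kappa\,p^{dl/2}\,\|f\|_2\,\bigl(h_m(a)-h_\mu(a)\bigr)^{1/2}
\]
for all $\mu$, all $l$ and all $f$ of level $l$. More precisely,
\begin{equation}\label{eq:upper}
\kappa_l\ll p^{dl/2}\bigl(r_l^{-1/2}+p^{-l/8}\bigr),
\end{equation}
and for all large $l$ with $r_l\le p^{l/4}$,
\begin{equation}\label{eq:exact}
\kappa_l\asymp p^{dl/2}\,r_l^{-1/2}.
\end{equation}
If $a$ is exponentially mixing then $r_l\ll l$, so that \eqref{eq:exact} holds for all large $l$.
\end{theo}

Thus the exponent $d/2$ is optimal for every system covered by \cite{ruhr}. Ergodicity cannot be dropped, since almost every ergodic component of $m$ has entropy $h$.

Our second result allows real factors and cusps, and identifies the best constant for each individual function. Now let $G$ be a product of a (second countable) real Lie group and finitely many $p$-adic groups as above, for possibly different primes. Keep the meaning of $\Gamma,X,m,a,h$ and $\Delta$. Let $|g|$ be the largest distance of a component of $g$ from $e$, truncated at $1$. Distance refers to a left-invariant Riemannian metric on the real factor and to the maximum norm on $p$-adic matrices. For $0<\beta\le1$ put
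\[
\hn f=\|f\|_\infty+\sup_{g\ne e}\frac{\|f\circ g-f\|_\infty}{|g|^\beta},\qquad
\|f\|_{2,1}=\|f\|_2+\sup_{g\ne e}\frac{\|f\circ g-f\|_2}{|g|}.
\]
We call $a$ \emph{exponentially mixing} if there is $\delta>0$ with
\begin{equation}\label{eq:mixing}
|m(f_1\cdot f_2\circ a^n)-m(f_1)m(f_2)|\ll e^{-\delta n}\|f_1\|_{2,1}\|f_2\|_{2,1}\qquad(n\ge0).
\end{equation}
This follows from the usual formulations with levels or Sobolev norms (Section~\ref{sec:examples}). The asymptotic variance of a H\"older function is $\sigma(f)^2=\sum_{n\in\bZ}\bigl(m(f\cdot f\circ a^n)-m(f)^2\bigr)$.

\begin{theo}\label{thm:sharp}
Let $a$ be exponentially mixing. If $\hn f\le1$ and $s>0$, then
\[
\sup_{\Delta(\mu)\le s}|\mu(f)-m(f)|=\sqrt{2s}\;\sigma(f)+O\Bigl(\min\bigl\{s^{2/3},\,s/\sigma(f)^2\bigr\}\Bigr),
\]
with an implied constant depending only on $X$, $a$ and $\beta$. In particular, for all $\mu$ and all bounded H\"older functions $f$,
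\[
|\mu(f)-m(f)|\le\sqrt2\,\sigma(f)\,\Delta(\mu)^{1/2}+C\hn f\,\Delta(\mu)^{2/3},
\]
and if $\sigma(f)>0$, neither the exponent $\frac12$ nor the factor $\sqrt2\,\sigma(f)$ can be improved.
\end{theo}

Inequalities of this kind go back to Polo \cite{polo}, who followed an outline of Einsiedler, and to Kadyrov \cite{kadyrov}; see \cite{CK} for a version in the $\bar d$-metric on shifts of finite type. After \cite{ruhr}, Khayutin \cite{khayutin} obtained the exponent $\frac12-\eps$ on $S$-arithmetic congruence quotients, for regular semisimple $a$ at a finite place and functions invariant under the pointwise stabilizer of an apartment. Kim and Mor \cite[Theorem 1.5]{kimmor} recently proved $|\mu(f)-m(f)|\ll_f\Delta^{1/2}$ for real semisimple $G$, exponentially mixing $a$ with $\Ad_a$ diagonalizable over $\bR$, and $f\in C_c^\infty(X)$. Theorem~\ref{thm:sharp} contains their inequality and adds the optimal constant and a matching lower bound. For H\"older functions it also removes the $\eps$ and the invariance condition from Khayutin's theorem (which, on the other hand, requires only continuity at the other places).

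The constant $\sqrt2\,\sigma(f)$ was found by R\"uhr and Sarig \cite{RS} for strongly positively recurrent Markov shifts. They use the spectral gap of a transfer operator. We need neither such a gap nor a symbolic model. Unlike the constant in \cite{ruhr}, our $\kappa$ and $C$ are not made explicit.

\section{Outline of the Proofs}

Write $S_Nf=\sum_{k=0}^{N-1}f\circ a^k$ and
\[
\Lambda(f)=\limsup_{N\to\infty}\frac1N\log m(e^{S_Nf}).
\]
Both proofs start from the inequality $\mu(f)\le\Delta(\mu)+\Lambda(f)$. This link between entropy and large deviations is classical (see \cite{young}), and large deviations are also the route taken in \cite{khayutin,kimmor}. In Section~\ref{sec:bowen} we prove it together with a converse that tolerates escape of mass.

For Theorem~\ref{thm:padic} we deduce that $\mu$ is almost invariant under the group $H$ generated by the two horospherical subgroups. This is a quantitative form of \cite[Theorem 7.9]{EL}, and it uses no mixing. It remains to control $\mu$ transversally to $H$. There the returns of an orbit generate a dense subgroup of a compact $p$-adic Lie group, which acts at level $l$ with diameter $O(p^l)$. As for random walks on finite groups \cite{DS}, a diameter bound substitutes for a spectral gap. It costs a factor $p^l$, while averaging over a ball in $H$ gains a factor $p^{3l/2}$.

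For Theorem~\ref{thm:sharp} we show that $\Lambda(f)=\frac12\sigma(f)^2+O(\hn f^3)$ when $m(f)=0$. The density obtained by weighting $m$ with the past values of $f$ is regular along unstable leaves, so Margulis' thickening argument (see \cite{KM}) applies to it. The cusps are handled by an $L^2$-bound on the local averages of this density; compare the use of $L^2$-norms of averaging operators in \cite{khayutin}. We conclude with a Legendre transform, as in \cite{RS}.

\section{Notation and Facts about the Groups Involved}

Implied constants may depend on $X$, $a$, $\beta$ and auxiliary choices that are fixed once. They never depend on $\mu$, $f$ or $l$. The group $G$ is unimodular, and its Haar measure $m_G$ is normalized compatibly with $m$. For a product, $d$ is the sum of the dimensions of the factors.

Split the Lie algebra as $\gog=\gog^+\oplus\gog^0\oplus\gog^-$, collecting the generalized eigenspaces of $\Ad_a$ whose eigenvalues have absolute value $>1$, $=1$ and $<1$. The horospherical groups $U^\pm=\exp\gog^\pm$ carry the topology of $\gog^\pm$. Let $e^{h^+}$ be the factor by which $\Ad_a$ expands Haar measure on $\gog^+$. The well-known equality $h^+=h$ will be recovered in Section~\ref{sec:bowen}.

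Near $0$ we have $|\exp Y|\asymp\|Y\|$. For $n\ge0$, the norm of $\Ad_a^{-n}$ on $\gog^+$ decays exponentially, and the norm of $\Ad_a^n$ on $\gog^0+\gog^-$ is $O_\eta(e^{\eta n})$ for each $\eta>0$. Hence there are $\lambda>0$ and a compact neighborhood $U_0$ of $e$ in $U^+$ with
\begin{equation}\label{eq:contract}
|a^{-n}ua^n|\ll e^{-\lambda n}|u|\qquad(u\in U_0,\ n\ge0).
\end{equation}
By the inverse function theorem, every $g$ near $e$ factors as
\begin{equation}\label{eq:factor}
g=uq,\qquad u\in U_0,\quad |u|\ll|g|,\quad |a^nqa^{-n}|\ll_\eta e^{\eta n}|g|\quad(n\ge0).
\end{equation}
If $B$ is a neighborhood of $e$, the Bowen ball $B_N=\bigcap_{k=0}^{N-1}a^{-k}Ba^k$ contains $\exp(\Ad_a^{-N}Y+Y')$ for all $Y\in\gog^+$ and $Y'\in\gog^0+\gog^-$ with $\|Y\|\le c$ and $\|Y'\|\le ce^{-\eta N}$, where $c=c(B,\eta)>0$. Thus
\begin{equation}\label{eq:bowen}
m_G(B_N)\ge e^{-h^+N-o(N)}.
\end{equation}

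For the rest of this section $G$ is $p$-adic, as in Theorem~\ref{thm:padic}. Then $X$ is compact and $K_2$ acts freely \cite[Proposition 3.1]{ruhr}. For $l\ge2$ the $K_l$-orbits, which we call \emph{atoms}, therefore all have the same measure $\asymp p^{-dl}$.

A linear map whose characteristic polynomial has coefficients in $\bZ_p$ has bounded powers. So there are $\bZ_p$-lattices $\gol^\pm\subset\gog^\pm$ and $\gol^0\subset\gog^0$, consisting of integral matrices, with $\Ad_a^{\mp1}\gol^\pm\subset\gol^\pm$ and $\Ad_a\gol^0=\gol^0$. Let $\gol$ be their sum. If $k_0\geq2$ is large and $k\ge k_0$, then
\[
L_k=\exp p^k\gol,\quad L_k^+=\exp p^k\gol^+,\quad L_k^-=\exp p^k(\gol^0+\gol^-),\quad Z_k=\exp p^k\gol^0
\]
are compact groups by the Baker--Campbell--Hausdorff formula. For some constant $c_0$,
\begin{equation}\label{eq:iwahori}
L_k=L_k^+L_k^-,\qquad K_{k+c_0}\subset L_k\subset K_k.
\end{equation}
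The factorization (compare \cite[Lemma 4.1]{ruhr}) holds because $Y+Y'\mapsto\log(\exp Y\exp Y')$ is analytic with derivative the identity at $0$, and so maps $p^k\gol$ onto itself for large $k$. Put $Z=Z_{k_0}$. Both $a$ and $Z$ normalize $Z_k$, $U^\pm$ and $H=\langle U^+,U^-\rangle$. The groups $Z_kH$ are open in $G$.

\begin{lemma}\label{lem:H}
The group $H$ is a closed subgroup of dimension at least $3$. Each compact subset of $H$ lies in a finite product of compact subsets of $U^+$ and $U^-$.
\end{lemma}

\begin{proof}
The $U^\pm$ are the groups of $\bQ_p$-points of unipotent groups $\mathbb U^\pm$. By \cite[Proposition 2.2]{borel} these generate a connected algebraic group $\mathbb H$, and a finite product map $\mathbb U^+\times\mathbb U^-\times\dots\times\mathbb U^-\to\mathbb H$ is onto. Its source is an affine space and the characteristic is zero, so it is submersive at some $\bQ_p$-point. Hence a finite product of compact subsets of $U^\pm$ has interior in $\mathbb H(\bQ_p)$. It follows that $H$ is open, and so closed, in $\mathbb H(\bQ_p)$. Covering a compact set by finitely many translates of this interior gives the second assertion.

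As $h>0$ and $G$ is unimodular, $\gog^+$ and $\gog^-$ are both nonzero. Suppose that $\dim H=2$. Then they are lines whose eigenvalues have reciprocal absolute values, so $[\gog^+,\gog^-]\subset\gog^0\cap(\gog^++\gog^-)=0$. The sets $\exp(p^{-j}(\gol^++\gol^-))Z$ are then compact open subgroups whose Haar measure tends to infinity with $j$. Finite subgroups of $G$ have bounded order, since they are conjugate to groups of integral matrices, which then inject modulo $p^2$. So the orbits of these compact groups in $X$ have unbounded measure, which is absurd.
\end{proof}

\section{Bowen Balls and the Entropy Deficit}\label{sec:bowen}

Here $G$ is any product as in Theorem~\ref{thm:sharp}, and no mixing is assumed. Let $\bar X=X\cup\{\infty\}$ be the one-point compactification, with a compatible metric. The group $G$ acts continuously on $\bar X$ and fixes $\infty$.

\begin{lemma}\label{lem:var}
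If $\hn f<\infty$, then $\mu(f)+h_\mu(a)\le h^++\Lambda(f)$.
\end{lemma}

\begin{proof}
By ergodic decomposition we may assume that $\mu$ is ergodic. Katok's formula \cite[Theorem 1.1]{katok}, applied on $\bar X$, says that $h_\mu(a)=\lim_{\eps\to0}\liminf_N\frac1N\log C(N,\eps)$, where $C(N,\eps)$ is the least number of $(N,\eps)$-Bowen balls covering a set of measure at least $\frac12$.

Let $h'<h_\mu(a)$ and $\eta>0$, and choose a compact $\Omega\subset X$ with $\mu(\Omega)>\frac34$. For large $N$ the set $\{x\in\Omega:S_Nf(x)\ge N(\mu(f)-\eta)\}$ has measure greater than $\frac12$. So there is $\eps>0$ such that, for large $N$, it contains an $(N,\eps)$-separated set of at least $e^{Nh'}$ points $x_i$. Choose a neighborhood $B$ of $e$ which moves points of $\bar X$ by less than $\eps/2$, changes $f$ by less than $\eta$, and injects into $X$ at each point of $\Omega$. The sets $B_Nx_i$ are disjoint, and $S_Nf\ge N(\mu(f)-2\eta)$ on them. Now \eqref{eq:bowen} gives $\Lambda(f)\ge h'-h^++\mu(f)-2\eta$.
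\end{proof}

\begin{lemma}\label{lem:limit}
Let $\nu_N=\rho_Nm$ be probability measures and $\mu_N=\frac1N\sum_{k=0}^{N-1}a^k_*\nu_N$. Suppose that, along a subsequence, $\frac1N\nu_N(\log\rho_N)\to D$ and $\mu_N\to\bar\mu$ weakly on $\bar X$. Then $\bar\mu$ is invariant and $h_{\bar\mu}(a)\ge h^+\bar\mu(X)-D$.
\end{lemma}

\begin{proof}
Invariance is clear. Fix a compact $\Omega\subset X$ and a compact symmetric neighborhood $V$ of $e$ in $U^+$ such that no element of $V^4\setminus\{e\}$ fixes a point of $\Omega$. Put $V_k=a^{-kM}Va^{kM}$, with $M$ so large that $V_1^2\subset V$. By induction, $V_1V_2\cdots V_k\subset V_1^2$ for all $k$. Let $F\subset V$ be maximal subject to $v^{-1}v'\notin V_1^4$ for distinct $v,v'\in F$. Then $F$ is finite and $V\subset FV_1^4$, so $|F|\ge c_Ve^{h^+M}$ with $c_V>0$ independent of $M$.

The set $\Theta=\bigcup_{v\ne v'\in F}V_1^2v^{-1}v'V_1^2$ is a compact subset of $V^4\setminus\{e\}$. Choose a finite partition $\cP$ of $\bar X$ with $\bar\mu$-null boundaries, so fine that $\Theta P\cap P=\emptyset$ whenever $P\in\cP$ meets $\Omega$. Let $A$ be the element of $\cP^N=\bigvee_{k=0}^{N-1}a^{-k}\cP$ containing a point $x\in X$. We claim that
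\begin{equation}\label{eq:cell}
-\log m(A)\ge\frac{\log|F|}{M}\,S_N1_\Omega(x).
\end{equation}
Indeed, there are times $0\le i_1<\dots<i_k<N$, congruent modulo $M$, with $a^{i_j}x\in\Omega$ and $k\ge S_N1_\Omega(x)/M$. To $(v_1,\dots,v_k)\in F^k$ attach $w=(a^{-i_1}v_1a^{i_1})\cdots(a^{-i_k}v_ka^{i_k})$. If the tuples of $w$ and $w'$ first differ at the index $j$, then $a^{i_j}w^{-1}w'a^{-i_j}\in\Theta$. As $a^{i_j}A$ lies in an element of $\cP$ meeting $\Omega$, we get $wA\cap w'A=\emptyset$. So $A$ has $|F|^k$ disjoint translates, which proves \eqref{eq:cell}.

By Jensen's inequality, $\sum_{A\in\cP^N}\nu_N(A)\log\frac{\nu_N(A)}{m(A)}\le\nu_N(\log\rho_N)$. Together with \eqref{eq:cell} this gives
\[
\frac1NH_{\nu_N}(\cP^N)\ge\frac{\log|F|}M\,\mu_N(\Omega)-D-o(1).
\]
For a partition with null boundaries, $h_{\bar\mu}(a)\ge\limsup\frac1NH_{\nu_N}(\cP^N)$ along the subsequence, by Misiurewicz's argument \cite[proof of Theorem 8.6]{walters}. Also $\liminf\mu_N(\Omega)\ge\bar\mu(\operatorname{int}\Omega)$. Let $M\to\infty$, and then let $\Omega$ exhaust $X$.
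\end{proof}

Taking $f=0$ and $\nu_N=m$ in these lemmas shows that $h_\mu(a)\le h^+=h$. So Lemma~\ref{lem:var} reads
\begin{equation}\label{eq:var}
\mu(f)\le\Delta(\mu)+\Lambda(f).
\end{equation}

\section{Proof of Theorem \ref{thm:padic}}

In this section $G$ is $p$-adic and smooth means locally constant. Since $\kappa_l$ is nondecreasing in $l$, we may assume that $l$ is large.

\subsection{Almost invariance under $H$.}
Let $V$ be one of the groups $a^jL^+_{k_0}a^{-j}$, $j\ge0$. These exhaust $U^+$ and satisfy $a^{-1}Va\subset V$. Let $Ef(x)=\int_Vf(vx)\,dv$; integrals over compact groups always refer to the Haar probability measure.

\begin{lemma}\label{lem:cond}
If $f$ is smooth and invariant under $a^{-n}Va^n$, where $n\ge1$, then
\begin{align}
\mu(f)&\le n\Delta+\mu(\log Ee^f),\label{eq:cond}\\
|\mu(f-Ef)|&\le2\bigl(n\Delta\,\|E(f^2)\|_\infty\bigr)^{1/2}+2n\Delta\|f\|_\infty.\label{eq:bern}
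\end{align}
\end{lemma}

\begin{proof}
The function $\xi=f-\log Ee^f$ satisfies $Ee^\xi=1$, and $\xi\circ a^{-nk}$ is $V$-invariant for $k\ge1$. Averaging over $V$ therefore removes the term $k=0$ from $m\bigl(\exp\sum_{k=0}^{N-1}\xi\circ a^{-nk}\bigr)$. By invariance of $m$ and induction, this integral equals $1$. So \eqref{eq:var}, applied to $a^n$, gives $\mu(\xi)\le n\Delta$, which is \eqref{eq:cond}.

Apply \eqref{eq:cond} to $\pm tf$ with $0<t\le1/\|f\|_\infty$, and use $e^y\le1+y+y^2$ for $|y|\le1$. This gives $|\mu(f-Ef)|\le n\Delta/t+t\|E(f^2)\|_\infty$. Optimizing in $t$ yields \eqref{eq:bern}.
\end{proof}

If $f$ has level $l$, we may take $n\ll l$. Since $K_2$ acts freely, the elements of a coset $(V\cap K_2)v$ which send a given point into a given atom $y$ form at most one coset of $V\cap K_l$. Hence
\begin{equation}\label{eq:atom}
E1_y\le[V\cap K_2:V\cap K_l]^{-1}\ll p^{-l}.
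\end{equation}
Summing over atoms, we also have
\begin{equation}\label{eq:norms}
\|f\|_\infty^2\le\sum_yf(y)^2\asymp p^{dl}\|f\|_2^2.
\end{equation}

\begin{lemma}\label{lem:almost}
The following hold uniformly for $g$ in a compact subset of $H$.
\begin{enumerate}
\item[(i)] If $f$ has level $l$, then $|\mu(f\circ g-f)|\ll l\,(p^{-l/2}\Delta^{1/2}+\Delta)\,p^{dl/2}\|f\|_2$.
\item[(ii)] If $f$ is smooth and invariant under an open subgroup $H'$ of $H$, then, whatever its level, $|\mu(f\circ g-f)|\ll_{H'}\|f\|_\infty\Delta^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translation by elements of a fixed compact subset of $H$ preserves both norms, raises the level by $O(1)$, and replaces $H'$ by a fixed smaller open subgroup. By Lemma~\ref{lem:H} and telescoping, we may thus assume that $g$ lies in a compact subset of $U^+$ or $U^-$. Passing to $a^{-1}$ exchanges these groups and does not change $\Delta$, so we may assume $g\in V$. Then $E(f\circ g)=Ef$, and we apply \eqref{eq:bern} to $f$ and to $f\circ g$. For (i), use $n\ll l$, \eqref{eq:atom} and \eqref{eq:norms}. For (ii), use $n\ll_{H'}1$ and $\Delta\le h$.
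\end{proof}

\subsection{The directions transversal to $H$.}
Put $H_0=H\cap K_2$. It is normalized by $Z$, so $H_0Z_l$ is a compact open subgroup of $G$. Ergodicity is used only in the next statement.

\begin{prop}\label{prop:trans}
If $a$ is ergodic and $f$ is $H_0Z_l$-invariant, then
\[
|\mu(f)-m(f)|\ll p^l\|f\|_\infty\Delta^{1/2}.
\]
\end{prop}

\begin{proof}
Let $\phi$ be the density of $\int_{H_0Z_l}g_*\mu\,dg$ with respect to $m$. It is $H_0Z_l$-invariant and $\mu(f)=m(\phi f)$. So it suffices to show that $\|\phi-1\|_1\ll p^l\Delta^{1/2}$.

\emph{Step 1. For $s=s_0a^n$ with $s_0\in H$ and $n\in\bZ$, we have $\|\phi\circ s-\phi\|_1\ll_s\Delta^{1/2}$.}
The function $\xi=\operatorname{sign}(\phi\circ s^{-1}-\phi)$ is smooth and invariant under $H_0\cap sH_0s^{-1}$, and
\[
\|\phi\circ s-\phi\|_1=m\bigl(\phi\cdot(\xi\circ s-\xi)\bigr)=\int_{H_0}\int_{Z_l}\mu\bigl(\xi\circ(sgz)-\xi\circ(gz)\bigr)\,dz\,dg.
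\]
Write $sgz=z'g'a^n$, where $z'=a^nza^{-n}$ and $g'$ lies in a compact subset of $H$ independent of $l$. The functions $\xi\circ z'$ are invariant under an open subgroup of $H$ independent of $l$. By $a$-invariance of $\mu$ and Lemma~\ref{lem:almost}(ii), $\mu(\xi\circ(sgz))=\mu(\xi\circ z')+O_s(\Delta^{1/2})$. Likewise $\mu(\xi\circ(gz))=\mu(\xi\circ z)+O_s(\Delta^{1/2})$. The main terms cancel after integration, because $z\mapsto z'$ preserves the Haar measure of $Z_l$.

\emph{Step 2. For $z\in Z$ put $\phi_x(z)=\phi(zx)$ and $\theta(z)=aza^{-1}$. Then, for $s$ as in Step 1,}
\begin{equation}\label{eq:holonomy}
\|\phi_{sx}\circ\theta^n-\phi_x\|_{L^1(Z)}\ll_s\Delta^{1/2}.
\end{equation}
Indeed, $\phi_{sx}(\theta^nz)=\phi(s_zzx)$ with $s_z=\theta^n(z)s_0\theta^n(z)^{-1}a^n$. The elements $s_z$ lie in finitely many cosets $H_0s_i\subset Ha^n$. So the left side of \eqref{eq:holonomy} is at most $\int_Z\Psi(zx)\,dz$, where $\Psi=\sum_i|\phi\circ s_i-\phi|$. The function $\Psi$ is invariant under $H\cap K_j$ for some $j\geq2$ independent of $l$. The last integral is therefore the average of $\Psi$ over an orbit of the fixed compact open group $(H\cap K_j)Z$. It is $\ll_s\|\Psi\|_1$, and Step 1 applies.

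\emph{Step 3. Returns.} Fix $x\in X$. Whenever $sx=wx$ with $s\in Ha^n$ and $w\in Z$, consider the map $\tau(z)=\theta^n(z)w$ of $Z$. Let $\Sigma$ be the group generated by all these maps; it does not depend on $l$ or $\mu$. It lies in the compact $p$-adic Lie group $Z\rtimes\overline{\langle\theta\rangle}$, the closure being taken in $\operatorname{GL}(\gol^0)$. This group acts analytically on $Z$, preserves Haar measure and permutes the cosets of $Z_l$. On it, the function
\[
\ell(\tau)=\|\phi_x\circ\tau-\phi_x\|_{L^1(Z)}
\]
is symmetric and subadditive, and depends only on the action of $\tau$ on $Z/Z_l$. Since $\phi_{wx}(z)=\phi_x(zw)$, \eqref{eq:holonomy} gives $\ell(\tau)\ll_\tau\Delta^{1/2}$ for the generators, and hence for each $\tau\in\Sigma$.

The orbits of the open group $Z_kH\langle a\rangle$ are open and $a$-invariant. By ergodicity,
\begin{equation}\label{eq:transitive}
X=Z_kH\langle a\rangle x\qquad(k\ge k_0).
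\end{equation}
So the elements $w$ above are dense in $Z$, and the closure $\bar\Sigma$ is transitive on $Z$.

\emph{Step 4. Diameter.} As a compact $p$-adic Lie group, $\bar\Sigma$ has an open subgroup $\Sigma_1$ which is a finitely generated powerful pro-$p$ group \cite[Theorem 8.1]{DDMS}. Its Frattini subgroup is open, so we can choose topological generators $\tau_1,\dots,\tau_k$ of $\Sigma_1$ in the dense subgroup $\Sigma\cap\Sigma_1$. We also choose representatives of the finitely many cosets of $\Sigma_1$ in $\Sigma$. Because $\Sigma_1$ is powerful, each of its elements has the form $\tau_1^{n_1}\cdots\tau_k^{n_k}$ with $n_i\in\bZ_p$ \cite[Proposition 3.7]{DDMS}.

The map $(n,z)\mapsto\tau_i^n(z)$ is locally analytic on the compact set $\bZ_p\times Z$, hence Lipschitz. So the action of $\tau_i^n$ on $Z/Z_l$ depends only on $n$ modulo $p^{l+O(1)}$. Thus every $\tau\in\bar\Sigma$ acts on $Z/Z_l$ like a word of length $O(p^l)$ in a fixed finite subset of $\Sigma$, and $\ell(\tau)\ll p^l\Delta^{1/2}$ uniformly on $\bar\Sigma$.

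By transitivity, $\int_{\bar\Sigma}\phi_x\circ\tau\,d\tau$ is a constant $b$. We conclude that $\|\phi_x-b\|_{L^1(Z)}\ll p^l\Delta^{1/2}$. By \eqref{eq:transitive}, $X$ is a finite union of orbits $H_0Zsx$ with $s\in H\langle a\rangle$. So \eqref{eq:holonomy} gives $\|\phi-b\|_1\ll p^l\Delta^{1/2}$. Since $m(\phi)=1$, the same bound holds with $1$ in place of $b$.
\end{proof}

\subsection{The upper bound.}
Let $f$ have level $l$. Suppose first that $\Delta\le p^{-l/2}$, and put $\bar f=\int_{H_0}f\circ g\,dg$. By Lemma~\ref{lem:almost}(i),
\[
|\mu(f-\bar f)|\ll lp^{-l/4}\,p^{dl/2}\|f\|_2\Delta^{1/2}.
\]
The function $\bar f$ is invariant under the group $H_0K_l\supset H_0Z_l$. The orbits of $H_0K_l$ have measure $\gg p^{(3-d)l}$, because $\dim H\ge3$. Therefore $\|\bar f\|_\infty\ll p^{(d-3)l/2}\|f\|_2$, and Proposition~\ref{prop:trans} gives
\[
|\mu(\bar f)-m(f)|\ll p^{-l/2}\,p^{dl/2}\|f\|_2\Delta^{1/2}.
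\]
Both bounds are as required for \eqref{eq:upper}.

Now suppose that $\Delta>p^{-l/2}$. Let $A$ be the union of the atoms $y$ with $\mu(y)>p^{-3l/4}$. There are at most $p^{3l/4}\mu(A)$ of them, so $E1_A\ll p^{-l/4}\mu(A)$ by \eqref{eq:atom}. Apply \eqref{eq:cond} to $t1_A$ with $e^t=p^{l/4}$. Since $\log Ee^{t1_A}\le e^tE1_A$, we obtain $l\mu(A)\ll l\Delta+\mu(A)$. Hence $\mu(A)\ll\Delta$ for large $l$.

For any atom $y$ the sets $y,ay,\dots,a^{r_l-1}y$ are disjoint, so $\mu(y)\le1/r_l$. As $m$ is uniform on the atoms,
\[
\sum_y(\mu(y)-m(y))^2\le\sum_y\mu(y)^2\le\frac{\mu(A)}{r_l}+p^{-3l/4}\ll\Delta\,(r_l^{-1}+p^{-l/4}).
\]
The Cauchy--Schwarz inequality and \eqref{eq:norms} complete the proof of \eqref{eq:upper}.

\subsection{The lower bound.}
We use a closing argument. Let $r=r_l$, $b=a^r$ and $k=l-c_0$. Choose $x\in X$ and $g\in K_l\subset L_k$ with $bx=gx$. The homeomorphism $T(w)=bwb^{-1}g$ of $G$ satisfies
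\[
bwx=T(w)x,\qquad T^n(vw)=b^nvb^{-n}\,T^n(w).
\]
Starting from $w_0=e$, we construct $w_N$ with $T^i(w_N)\in L_k$ for $0\le i\le N$ and $T^N(w_N)\in L_k^-$. Given $w_N$, we have $T^{N+1}(w_N)\in L_k^-g\subset L_k$. By \eqref{eq:iwahori} this element equals $uq$ with $u\in L_k^+$ and $q\in L_k^-$. Then $w_{N+1}=b^{-N-1}u^{-1}b^{N+1}w_N$ is as required.

Any limit point $w$ of $T^N(w_{2N})$ belongs to the compact $T$-invariant set $W=\bigcap_{n\in\bZ}T^nL_k$. If also $vw\in W$, then $b^nvb^{-n}\in L_k$ for all $n\in\bZ$. So $\log v$ has a bounded $\Ad_b$-orbit, and $v\in Z_k$. Hence the nonempty compact $a$-invariant set $\bigcup_{i=0}^{r-1}a^iWx$ is contained in
\[
A=\bigcup_{i=0}^{r-1}K_ka^iwx.
\]
Thus some invariant $\mu$ has $\mu(A)=1$. The function $1_A$ has level $l$, and $m(A)\ll r_lp^{-dl}$. If $r_l\le p^{l/4}$ and $l$ is large, then $m(A)\le\frac12$ and
\[
\kappa_l\ge\frac{1-m(A)}{\sqrt{h\,m(A)}}\gg p^{dl/2}r_l^{-1/2}.
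\]
Together with \eqref{eq:upper}, this proves \eqref{eq:exact}.

Finally, an atom $y$ has $\|1_y\|_{2,1}\ll p^l$. Under \eqref{eq:mixing} we get $m(y\cap a^{-n}y)\ge m(y)^2-O(p^{2l}e^{-\delta n})$, which is positive for some $1\le n\ll l$. So $r_l\ll l$. \qed

\section{Proof of Theorem \ref{thm:sharp}}

We return to the general product $G$ and assume \eqref{eq:mixing}.

\subsection{Effective equidistribution of regular densities.}
Let $B=\{g:|g|\le\frac14\}$, and put
\[
R\psi(x)=\int_B\psi(gx)\,dm_G(g),\qquad[\psi]=\bigl\|R|\psi|\bigr\|_2.
\]
The operator $R$ is self-adjoint and $[\psi]\gg\|\psi\|_1$. Let $\Phi_\eps$ be the analogous averaging operator for the probability density on $G$ proportional to $\max(\eps-|g|,0)$. This density has Lipschitz constant $O(\eps^{-d-1})$, and for $\eps\le\frac18$ its translates by elements of size at most $\frac18$ are supported in $B$. Hence
\begin{equation}\label{eq:smooth}
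\|\Phi_\eps\psi\|_{2,1}\ll\eps^{-d-1}[\psi]\qquad(0<\eps\le\tfrac18).
\end{equation}
Call a bounded probability density $\psi$ on $X$ \emph{regular} if
\[
|\psi(ux)-\psi(x)|\le\tfrac12|u|^\beta\psi(x)\qquad(u\in U_0,\ x\in X).
\]
Define $\|w\|_U$ like $\hn w$, but with the supremum taken over $g\in U_0$ only.

\begin{lemma}\label{lem:equi}
There is $\gamma>0$ such that for all regular $\psi$ and all $n\ge0$,
\begin{align}
|m(\psi w\cdot\varphi\circ a^n)-m(\psi w)m(\varphi)|&\ll e^{-\gamma n}[\psi]\,\|w\|_U\hn\varphi,\label{eq:equi}\\
[\psi\circ a^{-n}]&\ll1+e^{-\gamma n}[\psi].\label{eq:drift}
\end{align}
\end{lemma}

\begin{proof}
Put $\eta=\delta/(8d+8)$ and $\eps=ce^{-2\eta n}$ with a small constant $c>0$. For $|g|\le\eps$ write $g=uq$ as in \eqref{eq:factor}. Then $|u|$ and $|a^nqa^{-n}|$ are $O(ce^{-\eta n})$. In particular $a^nqa^{-n}\in B$.

For \eqref{eq:equi}, let $\|w\|_U=\hn\varphi=1$ and $\xi=\psi w$. Then $\|\xi\|_1\le1$ and $\|\xi\circ u-\xi\|_1\ll|u|^\beta$, so
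\[
m(\xi\circ g\cdot\varphi\circ a^n)=\int\xi(ux)\varphi(a^nq^{-1}x)\,dm(x)=m(\xi\cdot\varphi\circ a^n)+O(e^{-\beta\eta n}).
\]
Averaging over $g$ replaces $\xi$ by $\Phi_\eps\xi$. At a further cost $O(\eps^\beta)$ we replace $\varphi$ by $\Phi_\eps\varphi$. By \eqref{eq:mixing} and \eqref{eq:smooth}, the resulting integral differs from $m(\xi)m(\varphi)$ by $O(e^{-\delta n}\eps^{-2d-2}[\psi])=O(e^{-\delta n/2}[\psi])$. Since $[\psi]\gg1$, \eqref{eq:equi} follows.

For \eqref{eq:drift}, let $\varphi\ge0$ and $\|\varphi\|_2=1$. The function $\varphi'=\Phi_{3/4}\varphi$ satisfies $\|\varphi'\|_{2,1}\ll1$, and $R\varphi(bx)\ll\varphi'(x)$ for $b\in B$. Regularity gives $\psi(qx)\le2\psi(gx)$. Therefore
\[
m\bigl(R(\psi\circ a^{-n})\cdot\varphi\bigr)=\int\psi(qx)\,R\varphi(a^nqx)\,dm(x)\ll m(\psi\circ g\cdot\varphi'\circ a^n).
\]
After averaging over $g$, the right side is $m(\Phi_\eps\psi\cdot\varphi'\circ a^n)\ll1+e^{-\delta n}\eps^{-d-1}[\psi]$. Now take the supremum over $\varphi$.
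\end{proof}

The case $\psi=1$ shows that the series defining $\sigma(f)^2$ converges exponentially fast and that $\sigma(f)\ll\hn f$. Its sum is nonnegative, being the limit of $\frac1N\|S_Nf-Nm(f)\|_2^2$.

\subsection{Expanding $\Lambda$ to second order.}

\begin{prop}\label{prop:lambda}
There is $t_0>0$ such that the following hold whenever $t=\hn f\le t_0$.
\begin{enumerate}
\item[(i)] If $0\le f\le R\varphi$ with $\varphi\in L^2(m)$, then $\Lambda(f)\ll\|\varphi\|_2$.
\item[(ii)] If $m(f)=0$, then $\Lambda(f)=\frac12\sigma(f)^2+O(t^3)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi_n$ be the probability density proportional to $\exp\sum_{k=1}^nf\circ a^{-k}$, and let $z_n=m(\psi_ne^f)$. Then $\psi_0=1$ and
\begin{equation}\label{eq:rec}
\psi_{n+1}=(\psi_ne^f/z_n)\circ a^{-1},\qquad m(e^{S_Nf})=z_0z_1\cdots z_{N-1}.
\end{equation}
By \eqref{eq:contract}, translation by $u\in U_0$ changes $\log\psi_n\circ a^{-i}$ by $O(t|u|^\beta)$, uniformly in $n,i\ge0$. So all the densities $\psi_n\circ a^{-i}$ are regular if $t_0$ is small.

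By \eqref{eq:rec}, $\psi_{n+j}\le e^{2tj}\psi_n\circ a^{-j}$. Fix $j$ so large that \eqref{eq:drift} reads $[\psi\circ a^{-j}]\le C+\frac14[\psi]$, and require $e^{2t_0j}\le2$. Then $[\psi_{n+j}]\le2C+\frac12[\psi_n]$, and $\psi_n\le2$ for $n\le j$. So $[\psi_n]\ll1$, and another application of \eqref{eq:drift} gives
\begin{equation}\label{eq:tight}
[\psi_n\circ a^{-i}]\ll1\qquad(n,i\ge0).
\end{equation}
In case (i) we get $\log z_n\ll m(\psi_nf)\le[\psi_n]\|\varphi\|_2\ll\|\varphi\|_2$, as required.

For (ii) put $w_k=e^f/z_k-1$, so that $\hn{w_k}\ll t$ and $m(\psi_kw_k)=0$. Iterating $\psi_{k+1}=(\psi_k+\psi_kw_k)\circ a^{-1}$ gives
\begin{equation}\label{eq:tele}
m(\psi_n\varphi)-m(\varphi)=\sum_{j=1}^nm(\psi_{n-j}w_{n-j}\cdot\varphi\circ a^j).
\end{equation}
By \eqref{eq:equi} and \eqref{eq:tight} this is $O(t\hn\varphi)$. In particular $m(\psi_nf)=O(t^2)$ and $m(\psi_nf^2)=m(f^2)+O(t^3)$. It follows that $z_k=1+O(t^2)$ and $\hn{w_k-f}\ll t^2$. Take $\varphi=f$ in \eqref{eq:tele} and apply \eqref{eq:equi} with $w=w_{n-j}-f$. As $m(f)=0$,
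\[
m(\psi_nf)=\sum_{j=1}^nm(\psi_{n-j}\,\varphi_j)+O(t^3),\qquad\varphi_j=f\cdot f\circ a^j.
\]
By \eqref{eq:tele} once more, $m(\psi_{n-j}\varphi_j)-m(\varphi_j)=\sum_{i=1}^{n-j}I_{ij}$, where, with $k=n-j-i$,
\[
I_{ij}=m(\psi_kw_k\cdot\varphi_j\circ a^i)=m\bigl(\psi_k\circ a^{-i}\cdot(w_k\circ a^{-i}\cdot f)\cdot f\circ a^j\bigr).
\]
We apply \eqref{eq:equi} to both expressions. There is $C_a\ge1$ with $|aga^{-1}|\le C_a|g|$ for all $g$, so $\hn{\varphi_j}\le C_a^jt^2$. Also $\|w_k\circ a^{-i}\cdot f\|_U\ll t^2$ by \eqref{eq:contract}. The main terms vanish because $m(\psi_kw_k)=0$ and $m(f)=0$. Using \eqref{eq:tight}, we get for any $0<\vartheta<1$
\[
|I_{ij}|\ll t^3\min\{C_a^je^{-\gamma i},e^{-\gamma j}\}\le t^3e^{-\vartheta\gamma i}\bigl(C_a^\vartheta e^{-(1-\vartheta)\gamma}\bigr)^j.
\]
For small $\vartheta$, the sum over all $i$ and $j$ is $O(t^3)$. Altogether
\[
z_n=1+m(\psi_nf)+\tfrac12m(\psi_nf^2)+O(t^3)=1+\sum_{j=1}^nm(f\cdot f\circ a^j)+\tfrac12m(f^2)+O(t^3).
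\]
Thus $\log z_n=\frac12\sigma(f)^2+O(t^3+t^2e^{-\gamma n})$, and (ii) follows from \eqref{eq:rec}.
\end{proof}

\subsection{Constructing almost extremal measures.}
Let $P(f)=\sup_\mu\bigl(\mu(f)-\Delta(\mu)\bigr)$. This is the pressure of $f$ minus $h$.

\begin{prop}\label{prop:pressure}
If $m(f)=0$, then $P(f)=\frac12\sigma(f)^2+O(\hn f^3)$.
\end{prop}

\begin{proof}
Let $t=\hn f$. Since $0\le P(f)\le t$ and $\sigma(f)\ll t$, we may assume that $t\le t_0/2$. The upper bound follows from \eqref{eq:var} and Proposition~\ref{prop:lambda}(ii).

For the lower bound take $\rho_N=e^{S_Nf}/m(e^{S_Nf})$ in Lemma~\ref{lem:limit}. Pass to a subsequence along which $\frac1N\log m(e^{S_Nf})\to\Lambda(f)$, $\mu_N(f)\to b$ and $\mu_N\to\bar\mu$. Then $D=b-\Lambda(f)$. For bounded $\varphi$, Jensen's inequality gives $\nu_N(S_N\varphi-\log\rho_N)\le\log m(e^{S_N\varphi})$, so
\begin{equation}\label{eq:DV}
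\limsup\mu_N(\varphi)\le D+\Lambda(\varphi).
\end{equation}
With $\varphi=2f$ we find $D\le\Lambda(2f)-2\Lambda(f)\ll t^2$.

Next we bound the escaped mass $\omega=\bar\mu(\{\infty\})$. For compact $\Omega\subset X$ put $\chi=c\,\Phi_{1/4}1_{X\setminus\Omega}$. If the constant $c>0$ is small enough, independently of $\Omega$, then $\hn\chi\le t_0$ and $0\le\chi\le R1_{X\setminus\Omega}$. Moreover $\chi=c$ outside a compact set. By \eqref{eq:DV} and Proposition~\ref{prop:lambda}(i),
\[
c\,\omega\le D+O\bigl(m(X\setminus\Omega)^{1/2}\bigr).
\]
Letting $\Omega$ exhaust $X$ gives $\omega\ll t^2$.

Put $\mu=\bar\mu|_X+\omega m$. Entropy is affine, so Lemma~\ref{lem:limit} gives $h_\mu(a)=h_{\bar\mu}(a)+\omega h\ge h-D$. Since $f$ is continuous on $X$ with $|f|\le t$ and $m(f)=0$, we have $\mu(f)\ge b-t\omega$. Hence
\[
P(f)\ge b-t\omega-D=\Lambda(f)-O(t^3).\qedhere
\]
\end{proof}

\subsection{The Legendre transform.}
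Subtracting the mean, we may assume that $m(f)=0$ and $\hn f\le2$. Write $\sigma=\sigma(f)$. By the symmetry $f\mapsto-f$ it suffices to estimate $M(s)=\sup\{\mu(f):\Delta(\mu)\le s\}$. We claim that
\begin{equation}\label{eq:legendre}
M(s)=\inf_{t>0}\frac{s+P(tf)}t\qquad(s>0).
\end{equation}
The inequality $\le$ is immediate. The function $M$ is bounded and nondecreasing, and it is concave because entropy is affine. So it has a supporting line at $s$, of some slope $b\ge0$, and $\mu(f)\le M(s)+b(\Delta(\mu)-s)$ for all $\mu$. The reverse inequality follows by taking $t=1/b$, or $t\to\infty$ if $b=0$.

By Proposition~\ref{prop:pressure}, $P(tf)/t=\frac12t\sigma^2+O(t^2)$ for all $t>0$. If $\sigma\le s^{1/6}$, the choice $t=s^{1/3}$ gives $0\le M(s)\ll s^{2/3}$. Also $\sqrt s\,\sigma\le s^{2/3}\le s/\sigma^2$, so the theorem holds in this case.

If $\sigma>s^{1/6}$, put $t_1=\sqrt{2s}/\sigma$. The choice $t=t_1$ gives $M(s)\le\sqrt{2s}\,\sigma+O(t_1^2)$. For $t\le2t_1$, the quotient in \eqref{eq:legendre} is at least $\sqrt{2s}\,\sigma-O(t_1^2)$, because $s/t+t\sigma^2/2\ge\sqrt{2s}\,\sigma$. The function $P(tf)/t=\sup_\mu(\mu(f)-\Delta(\mu)/t)$ is nondecreasing in $t$. So for $t\ge2t_1$ the quotient is at least $P(2t_1f)/(2t_1)\ge\sqrt{2s}\,\sigma-O(t_1^2)$. Since $t_1^2=2s/\sigma^2\le2s^{2/3}$, the proof is complete. \qed

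\section{The Mixing Assumption and Examples}\label{sec:examples}

Exponential mixing is usually stated with an $L^2$-Sobolev norm of high order, as in \cite{kimmor}, or with a power of the level, as in \cite{ruhr}. Either form implies \eqref{eq:mixing}. Indeed, averaging $f$ against a smooth probability density at scale $\eps$ changes it by at most $\eps\|f\|_{2,1}$ in $L^2$, and produces a function whose norm in the stronger sense is $\eps^{-O(1)}\|f\|_2$. One then takes $\eps=e^{-\eta n}$ with $\eta$ small. So Theorem~\ref{thm:sharp} applies in the settings of \cite{ruhr} and \cite{kimmor}, in particular to diagonal translations of positive entropy on $\SL_n(\bZ)\backslash\SL_n(\bR)$. For the required decay on $S$-arithmetic congruence quotients see \cite{GMO}.

\subsection*{Both extremes in \eqref{eq:exact} occur}
Let $G=\SL_2(\bQ_p)$. If $a\in\Gamma$ has infinite order, then $h>0$ and $a$ has a fixed point, so $\kappa_l\asymp p^{3l/2}$. Now let $p$ be odd, let $\Gamma$ be the group of Hamilton quaternions of norm one over $\bZ[1/p]$, and let $a=\operatorname{diag}(p,p^{-1})$. If $a^rx\in K_lx$, then some $\gamma\in\Gamma$ is conjugate to an element of $K_la^r$. So $p^r\operatorname{tr}\gamma$ is an integer congruent to $1+p^{2r}$ modulo $p^l$. Its absolute value is at most $2p^r<1+p^{2r}$, which forces $p^l\le(1+p^r)^2$. As $a$ is exponentially mixing \cite[Section 7]{ruhr}, we get $r_l\asymp l$ and $\kappa_l\asymp p^{3l/2}/\sqrt l$.

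\subsection*{Ergodicity without mixing}
For odd $p$, the group $T$ of elements of norm one in the unramified quadratic extension of $\bQ_p$ is procyclic. The product of the last example with the rotation of $T$ by a topological generator is ergodic and not mixing. Theorem~\ref{thm:padic} applies to it.

\subsection*{Mixing without a rate does not suffice for real groups}
Let $\Gamma_1<G_1=\operatorname{PSL}_2(\bR)$ be a closed surface group, let $\chi:\Gamma_1\to\bZ$ be a surjective homomorphism, and let $\alpha$ be irrational. Take $G=G_1\times\bR/\bZ$, $\Gamma=\{(\gamma,\alpha\chi(\gamma)):\gamma\in\Gamma_1\}$, and let $a\in G_1$ be the time-one map of the geodesic flow, so that $h=1$. The group $G_1$ is ergodic on $X$, hence $a$ is mixing by the Howe--Moore theorem.

The group $\ker\chi$ has critical exponent $1$ \cite{rees}, which is the supremum of the exponents of its finitely generated subgroups \cite{sul79}. These are convex cocompact, and their geodesic flows carry compactly supported measures with entropy equal to the exponent \cite{sul84}. So for each $q\ge1$ there are a compact set $C_q\subset G_1$, independent of $\alpha$, and an invariant measure $\mu_q$ on the image of $C_q\times\{0\}$ in $X$ with $\Delta(\mu_q)\le e^{-q}$.

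Choose a Lipschitz function $b$ on $G_1$ with $b(\gamma g)=b(g)+\chi(\gamma)$. Let $k$ be the integer nearest to $q\alpha$. Then
\[
f_q(g,y)=\cos2\pi\bigl(qy-(q\alpha-k)b(g)\bigr)
\]
is a function on $X$ with $m(f_q)=0$ and $\hn{f_q}\ll q$. For a residual set of $\alpha$ we have $|q\alpha-k|\sup_{C_q}|b|\le\frac16$ for infinitely many $q$, and then $\mu_q(f_q)\ge\frac12$. So no inequality $|\mu(f)-m(f)|\ll\hn f\Delta(\mu)^\vartheta$ with $\vartheta>0$ holds. In contrast to Theorem~\ref{thm:padic}, some quantitative assumption is therefore needed in Theorem~\ref{thm:sharp}.

\end{document}
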